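\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Quasianalytic graphs and small polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasianalytic functions, pluripolar sets, auxiliary polynomials}
\subjclass[2020]{Primary 26E10; secondary 32U05, 42A10}

\begin{abstract}
We give a short elementary proof of the theorem of Coman, Levenberg and
Poletsky that Bernstein and Denjoy quasianalytic functions on the unit
circle have pluripolar graphs. One argument handles both classes, and it
applies to every continuous function satisfying Beurling's
quasianalyticity condition.
\end{abstract}
\maketitle

\section{Introduction}

A subset of $\C^2$ is \emph{pluripolar} when it lies in $\{u=-\infty\}$
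for some plurisubharmonic (psh) function $u\not\equiv-\infty$ on $\C^2$.
The sets considered here are the graphs
\[
\Gamma_f=\{(z,f(z)):\,z\in S\}
\]
of continuous functions $f$ on the unit circle $S$.

Real-analyticity of $f$ makes $\Gamma_f$ pluripolar, but smoothness does
not, as Diederich and Forn\ae ss \cite{DF} showed. Between these two
cases lie the following results of Coman, Levenberg and Poletsky
\cite{CLP}. The classes involved are defined in Section \ref{S:def}.

\begin{Theorem}\label{T:main}
Every function $f:S\to\C$ which is quasianalytic in the sense of
Bernstein, or in the sense of Denjoy, has a pluripolar graph.
\end{Theorem}

\begin{Theorem}\label{T:gev}
Every function in a Gevrey class $G\{L_j\}$ with $L_j=o(j^2)$ has a
pluripolar graph.
\end{Theorem}

The two halves of Theorem \ref{T:main} have unrelated proofs in
\cite{CLP}. The Bernstein half rests on the Bedford--Taylor theorem on
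negligible sets \cite{BT}. The Denjoy half uses Sadullaev's capacity
inequalities, Monge--Amp\`ere masses of multipole Green functions, an
estimate for the Green function of an annulus, trigonometric
interpolation, and a delicate lemma on convex functions. Imomkulov and
Ibragimov carried the latter scheme over to several variables \cite{II2},
and they also treated Gonchar's quasianalytic class \cite{II1}. Eroshkin
\cite{E} took a different route: from estimates of $\eps$-entropy he
obtained polynomials which are very small on a Gevrey manifold. For curves
in $\C^2$ his theorem covers $L_j=j^s$ with $s<2$. It does not cover either
of the classes in Theorem \ref{T:main}.

We prove both theorems by counting dimensions. The only properties of psh
functions that we need, beyond the example $\log|P|$, are the sub-mean
value inequality and stability under sums and decreasing limits. The
argument also gives more. Let $E_n(f)$ be the uniform distance from $f$ to
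the trigonometric polynomials of degree at most $n$.

\begin{Theorem}\label{T:beu}
If $f:S\to\C$ is continuous and
\begin{equation}\label{e:beu}
\sum_{n=1}^\infty\frac{\log E_n(f)}{n^2}=-\infty,
\end{equation}
then $\Gamma_f$ is pluripolar.
\end{Theorem}

Condition (\ref{e:beu}) is Beurling's common generalization of the
Bernstein and Denjoy--Carleman conditions; see \cite{B} and
\cite[\S6.1]{BNS}. Thus Theorem \ref{T:beu}, which appears to be new,
contains Theorem \ref{T:main}.

Section \ref{S:def} fixes the notation. In Section \ref{S:crit} we show
that $\Gamma_f$ is pluripolar if, for arbitrarily large $K$, the function
$f$ is within $e^{-K/\delta}$ of a trigonometric polynomial $p$ which obeys
a fixed bound on an annulus of width about $\delta$. The idea is to choose
a polynomial $P(z,w)$ of degree at most $2d$ so that $P(z,p(z))$ has no
frequencies in $[-d^2,d^2]$. In Section \ref{S:beu} we construct $p$ and
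prove Theorem \ref{T:beu}. Theorems \ref{T:main} and \ref{T:gev} are
deduced in Section \ref{S:cl}.

Several ingredients are borrowed. Trigonometric polynomials which stay
bounded on shrinking annuli come from the Denjoy case of \cite{CLP}, whose
Proposition 5.1 and Lemma 5.3 are the counterparts of our Proposition
\ref{P:deg} and inequality (\ref{e:sum}). The plan of proving
pluripolarity through small polynomials is that of \cite{E}. Our $P$ is an
auxiliary polynomial of the kind familiar in transcendence theory; for
graphs of entire functions, compare \cite{CP}. The telescoping sum in
Section \ref{S:beu} is Bernstein's device for proving inverse theorems of
approximation.

\section{Definitions and basic facts}\label{S:def}

We write $\|\cdot\|_X$ for the supremum norm on $X$, agree that
$\log0=-\infty$, and put
\[
A_\delta=\{z\in\C:\,e^{-\delta}\le|z|\le e^{\delta}\}.
\]
A trigonometric polynomial of degree at most $n$ is a function
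$p(z)=\sum_{|\nu|\le n}a_\nu z^\nu$ on $\C\setminus\{0\}$. The maximum
principle for $z^np(z)$ and $z^np(1/z)$ in the unit disk gives
\begin{equation}\label{e:bw}
\|p\|_{A_\delta}\le e^{n\delta}\|p\|_S.
\end{equation}

For continuous $f$ the distances $E_n(f)=\min_p\|f-p\|_S$ to these
polynomials decrease to $0$. Quasianalyticity of $f$ \emph{in the sense of
Bernstein} means that $\liminf_{n\to\infty}E_n(f)^{1/n}<1$.

For $f\in C^\infty(S)$ with Fourier coefficients $c_\nu$, let $M_j(f)$ be
the $L^2$ norm of the $j$-th derivative of $f(e^{i\theta})$, and define
$\tau_f$ as follows:
\[
M_j(f)=\Big(\sum_\nu\nu^{2j}|c_\nu|^2\Big)^{1/2},\qquad
\tau_f(r)=\inf_{j\ge0}\frac{M_j(f)}{r^j}.
\]
Consider the smooth $g$ such that $M_j(g)\le R^jM_j(f)$ for some $R=R(g)$
and all $j$. Quasianalyticity of $f$ \emph{in the sense of Denjoy} means
that no such $g\not\equiv0$ has a zero of infinite order. By the classical
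Denjoy--Carleman theorem \cite[Ch.~V, \S2]{Ka} this amounts to
\begin{equation}\label{e:dc}
\int_1^\infty\frac{\log\tau_f(r)}{1+r^2}\,dr=-\infty,
\end{equation}
and, as in \cite{CLP}, the definition will be used only in this form.
Finally, members of the \emph{Gevrey class} $G\{L_j\}$, where $L_j>0$, are
smooth functions with $M_j(f)\le(RL_j)^j$ for some $R=R(f)>0$ and all
$j\ge1$.

\section{An elementary criterion for pluripolarity}\label{S:crit}

The first lemma is well known (see \cite{AT} and \cite[\S4]{E}). We give
a direct proof, which needs no capacity theory.

\begin{Lemma}\label{L:small}
Let $X\subset\C^2$, and let $B$ be a closed ball centered at $0$. Suppose
that for every $T>0$ there are an integer $n\ge1$ and a polynomial $P$ of
degree at most $n$ with $\|P\|_B=1$ and $\|P\|_X\le e^{-Tn}$. Then $X$ is
pluripolar.
\end{Lemma}

\begin{proof}
After a dilation, $B$ is the unit ball. Let $n_j,P_j$ correspond to
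$T=2^j$, and set
\[
v_j=\frac1{n_j}\log|P_j|,\qquad u=\sum_{j=1}^\infty2^{-j}v_j.
\]
Applying (\ref{e:bw}) on complex lines through $0$, we get
$v_j(x)\le\log^+|x|$. So on the ball $|x|<R$, where $R>1$, the function
$u-\log R=\sum2^{-j}(v_j-\log R)$ is a decreasing limit of psh functions.
Since $v_j\le-2^j$ on $X$, we have $u=-\infty$ there.

It remains to see that $u\not\equiv-\infty$ on $B$. Take $x_j\in B$ with
$v_j(x_j)=0$. The closed ball $B_j$ of radius $2$ about $x_j$ contains
$B$, and $v_j\le\log3$ on $B_j$. By the sub-mean value inequality at $x_j$,
\[
\int_B(\log3-v_j)\le\int_{B_j}(\log3-v_j)\le16\operatorname{vol}(B)\log3.
\]
Summing with the weights $2^{-j}$ gives $\int_B(\log3-u)<\infty$.
\end{proof}

\begin{Theorem}\label{T:crit}
Let $f:S\to\C$ and $C>0$. Suppose that for every $K>0$ there are
$\delta\in(0,1]$ and a trigonometric polynomial $p$ with
\[
\|p\|_{A_\delta}\le C,\qquad\|f-p\|_S\le e^{-K/\delta}.
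\]
Then $\Gamma_f$ is pluripolar.
\end{Theorem}

\begin{proof}
Fix a closed ball $B$ centered at $0$ which contains the bidisk
$\{|z|\le e,\ |w|\le C+2\}$. Given $t>2$, take $\delta$ and $p$ for
$K=2t^2$, and let $d=\lceil t/\delta\rceil$. Then $t\le\delta d\le2t$, and
so $\|f-p\|_S\le e^{-td}$.

For a polynomial $P(z,w)$ write
\[
g(z)=P(z,p(z))=\sum_\nu g_\nu z^\nu.
\]
Each $g_\nu$ depends linearly on $P$, and the polynomials of degree at
most $2d$ form a space of dimension $(d+1)(2d+1)>2d^2+1$. Hence some
$P\ne0$ in this space has $g_\nu=0$ for all $|\nu|\le d^2$. Normalize it
so that $\|P\|_B=1$.

Now $|g|\le1$ on $A_\delta$, so $|g_\nu|\le e^{-\delta|\nu|}$ by Cauchy's
estimates. Therefore
\[
\|g\|_S\le2\sum_{\nu>d^2}e^{-\delta\nu}\le\frac2\delta\,e^{-\delta d^2}
\le2d\,e^{-td}.
\]
For $z\in S$, Cauchy's estimates also give $|\partial P/\partial w|\le1$
on the disk $|w|\le C+1$, which contains $p(z)$ and $f(z)$. Thus
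\[
|P(z,f(z))|\le|g(z)|+|f(z)-p(z)|\le(2d+1)e^{-td}\le e^{-(t-2)d}.
\]
This is the hypothesis of Lemma \ref{L:small} with $n=2d$ and
$T=(t-2)/2$, and $t>2$ was arbitrary.
\end{proof}

\section{Quasianalytic functions in the sense of Beurling}\label{S:beu}

For a continuous function $f$ on $S$, define the nondecreasing sequence
\[
m_k=\min\{n\ge1:\,E_n(f)\le e^{-2^k}\},\qquad k=0,1,2,\dots
\]
All three theorems of the introduction come from the next statement.

\begin{Proposition}\label{P:deg}
Suppose that for every $\eps>0$ there is an integer $l\ge0$ such that
\begin{equation}\label{e:deg}
m_k\le\eps\,2^{k+l}\quad\text{for }0\le k\le l.
\end{equation}
Then $\Gamma_f$ is pluripolar.
\end{Proposition}

\begin{proof}
Choose trigonometric polynomials $p_k$ of degree at most $m_k$ with
$\|f-p_k\|_S\le e^{-2^k}$. Given $K>0$, take $l$ for $\eps=1/(4K)$ and put
$\delta=K2^{-l}$. Then $\|f-p_l\|_S\le e^{-K/\delta}$, and (\ref{e:deg})
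reads $\delta m_k\le2^{k-2}$ for $0\le k\le l$. In particular
$\delta\le1/4$.

The difference $p_k-p_{k-1}$ has degree at most $m_k$ and is bounded by
$2e^{-2^{k-1}}$ on $S$. Applying (\ref{e:bw}) to each term of
$p_l=p_0+\sum_{k=1}^l(p_k-p_{k-1})$, we obtain
\[
\|p_l\|_{A_\delta}\le e^{1/4}\|p_0\|_S+2\sum_{k=1}^\infty e^{-2^{k-2}}.
\]
This bound is independent of $K$, so Theorem \ref{T:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:beu}]
Suppose that the hypothesis of Proposition \ref{P:deg} fails for some
$\eps$. Then for each $l\ge0$ there is $k\le l$ with $2^l<m_k/(\eps2^k)$,
and for this $k$ we have $1/m_l\le1/m_k$. Since the powers of $2$ below a
number $x>0$ add up to at most $2x$,
\begin{equation}\label{e:sum}
\sum_{l=0}^\infty\frac{2^l}{m_l}
\le\sum_{k=0}^\infty\frac1{m_k}\sum_{l:\;2^l<m_k/(\eps2^k)}2^l
\le\sum_{k=0}^\infty\frac2{\eps2^k}=\frac4\eps.
\end{equation}
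In particular $m_l\to\infty$. Given $n\ge1$, let $k$ be the first index
with $m_k>n$. Then
\[
-\log E_n(f)<2^k=1+\sum_{l:\;m_l\le n}2^l.
\]
Divide by $n^2$, sum over $n$, and use $\sum_{n\ge m}n^{-2}\le2/m$. The
result is
\[
-\sum_{n=1}^\infty\frac{\log E_n(f)}{n^2}
\le2+2\sum_{l=0}^\infty\frac{2^l}{m_l}<\infty,
\]
contrary to (\ref{e:beu}). So Proposition \ref{P:deg} applies to $f$.
\end{proof}

\section{Quasianalytic functions in the sense of Bernstein and
Denjoy}\label{S:cl}

It remains to express the classical conditions in terms of $E_n(f)$. If
$f$ is smooth and $j,n\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:tail}
E_n(f)\le\sum_{|\nu|>n}|c_\nu|
\le M_j(f)\Big(2\sum_{\nu>n}\nu^{-2j}\Big)^{1/2}
\le\sqrt{2n}\,\frac{M_j(f)}{n^j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Theorem \ref{T:beu} it is enough to verify (\ref{e:beu}). This is
trivial for trigonometric polynomials, so we exclude them. The terms of
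the series are then finite, and negative for large $n$.

In the Bernstein case there is $c\in(0,1)$ with $E_N(f)\le c^N$ for
infinitely many $N$. For these $N$,
\[
\sum_{n\ge N}\frac{\log E_n(f)}{n^2}
\le N\log c\sum_{n\ge N}\frac1{n^2}\le\log c.
\]
The tails do not tend to $0$, and (\ref{e:beu}) follows.

In the Denjoy case, (\ref{e:dc}) and the monotonicity of $\tau_f$ give
$\sum n^{-2}\log\tau_f(n)=-\infty$. When $n\ge M_1(f)/M_0(f)$, the term
$j=0$ can be omitted from the infimum defining $\tau_f(n)$, so
$E_n(f)\le\sqrt{2n}\,\tau_f(n)$ by (\ref{e:tail}). Since
$\sum n^{-2}\log(2n)<\infty$, we again obtain (\ref{e:beu}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gev}]
Let $M_j(f)\le(RL_j)^j$. In (\ref{e:tail}) take $j=2^k$ and
$n=\lceil e^2RL_j\rceil=o(j^2)$. For large $k$ we get
$E_n(f)\le\sqrt{2n}\,e^{-2j}\le e^{-j}$, and hence $m_k=o(4^k)$.

Given $\eps>0$, choose $k_0$ with $m_k\le\eps4^k$ for $k\ge k_0$, and let
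$l=2k_0$. If $k\le k_0$, then $m_k\le m_{k_0}\le\eps2^l$. If
$k_0\le k\le l$, then $m_k\le\eps4^k\le\eps2^{k+l}$. So (\ref{e:deg})
holds, and Proposition \ref{P:deg} applies.
\end{proof}

\noindent{\bf Final remark.} Theorem \ref{T:beu} covers functions outside
both classes of Theorem \ref{T:main}. Put $N_1=1$, $N_{i+1}=3^{N_i}$,
$a_i=e^{-N_i/i}$, and
\[
f(z)=\sum_{i=1}^\infty a_iz^{N_{i+1}}.
\]
For $N_i\le n<N_{i+1}$ we have $a_i\le E_n(f)\le2a_i$: the lower bound
comes from the Fourier coefficient of index $N_{i+1}$, and the upper bound
from truncating the series. These $n$ contribute $-(1+o(1))/i$ to the sum
in (\ref{e:beu}), so $\Gamma_f$ is pluripolar. However,
$E_n(f)^{1/n}\to1$, and $f$ is not even $C^1$, because $N_{i+1}a_i\ge1$.

\end{document}
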